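\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{axiom}{Axiom}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{axthree}{Axiom 3$'$}
\newtheorem*{axfour}{Axiom 4$'$}
\newtheorem*{axsix}{Axiom 6$'$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Identifying the Cost of Complexity Under Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the form of the complexity cost for a decision maker who dislikes the splitting of a lottery's branches. Under continuity and dominance within probability trees, strict rankings are robust to vanishingly small independent noise if and only if lottery value is a dominance-respecting functional minus a mixture of R\'enyi entropies of the tree. No cancellation or independence axiom is used, the first term need not be expected utility, and both terms are identified. Concavity confines the cost between Shannon entropy and the logarithm of support size. We also drop within-tree dominance and classify the preferences that are independent of background risk. These average CARA certainty equivalents of the prize net of a tax on its surprisal. Both results rest on a new characterization of R\'enyi entropies, which requires monotonicity only under the splitting of branches and assumes no continuity.
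\end{abstract}

\section{Introduction}

Under expected utility and its standard generalizations, dividing a branch into two branches with almost equal prizes has almost no effect on value. In experiments the effect is discrete \citep{BS}. A common response is to subtract a cost of complexity from expected utility. \citet{Puri} charges for the number of prizes, and \citet{Mononen} for Shannon entropy. \citet{DM} show that cancellation of common branches, together with dominance and a downscaling condition, yields expected utility minus \emph{some} continuous function of the probability tree. This leaves two questions. Which functions of the tree can serve as the cost? And can the cost be separated from the valuation of prizes when that valuation is not expected utility?

An example suggests an answer. Let utility be linear and let the cost be $1-\sum_xP(x)^2$. A sure $0.5$ is then better than an even bet on $0$ or $1.8$, whose value is $0.4$. Now add to both options an independent fair coin that pays $0$ or $\eps$. As $\eps\to0$, the two values tend to $0$ and $0.15$. A common risk with arbitrarily small stakes has reversed the ranking.

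We show that ruling out such reversals answers both questions. Lottery $P$ must then be evaluated by
\[
V(P)=W(P)-\int H_\alpha(P)\,d\nu(\alpha),
\]
where $W$ is continuous and respects first-order stochastic dominance (FOSD), $H_\alpha$ is the R\'enyi entropy of order $\alpha$, and $\nu$ is a finite measure. The functional $W$ is otherwise arbitrary. It may be expected utility, rank-dependent utility, or disappointment aversion. The pair $(W,\nu)$ is unique up to a common scale and an additive constant in $W$.

We keep the four basic axioms of \citet{DM}: weak order, two continuity conditions, and dominance within a tree. To these we add two. \emph{Splitting aversion} says that splitting a branch is costly. \emph{Noise invariance} says that a common, independent, sufficiently small risk does not reverse a strict ranking. Neither axiom mentions additivity or a functional form.

Our second representation drops dominance within trees and strengthens noise invariance to independence of background risk of any size. Prizes and complexity then need not separate. Even so, complexity can enter in only one way, as a tax on the surprisal $-\log P(x)$ of the realized prize. This extends the classification of \citet{MPST24}, on simple lotteries, to preferences that violate stochastic dominance. Table~\ref{tab} lists the results.

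\begin{table}[t]
\centering\footnotesize
\caption{Overview of the results.}\label{tab}
\begin{tabularx}{\textwidth}{@{}XXl@{}}
\toprule
\textbf{Restrictions}&\textbf{Representation}&\textbf{Result}\\
\midrule
Continuity + within-tree FOSD + splitting aversion + noise invariance
&$W-\int H_\alpha\,d\nu$, orders $\alpha>0$&Theorem~\ref{thm:main}\\[1ex]
+ Concave cost&orders $\alpha\le1$ only&Proposition~\ref{prop:shape}\\[1ex]
+ Additively separable cost&$W-\gamma H_1$&Proposition~\ref{prop:shape}\\[1ex]
Support size cost + noise invariance&$W-\gamma\log|\supp P|$&Proposition~\ref{prop:disc}\\
\midrule
One-sided dominance + background independence&mixture of CARA values of prize minus surprisal&Theorem~\ref{thm:surprisal}\\
\bottomrule
\end{tabularx}
\end{table}

The main difficulty is that splitting aversion compares very few trees. It compares no two distinct trees with the same number of branches, and the comparisons it does make depend on exact arithmetic. For instance, no number of fair coins can be merged into the tree $(1/3,2/3)$. We show that $O(\log n)$ suitably biased coins remove all such obstructions between $n$-fold products. This gives a characterization of R\'enyi entropies (Theorem~\ref{thm:entropy}) that may be of separate interest.

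Section~\ref{sec:setting} gives the setting and Section~\ref{sec:main} the main characterization. Section~\ref{sec:surprisal} treats background risk. Section~\ref{sec:shape} locates the familiar complexity measures, Section~\ref{sec:apps} gives applications, and Section~\ref{sec:end} concludes. The appendix contains all proofs.

\subsection{Related Literature}

The closest paper is \citet{DM}, whose setting we use. They derive an additive cost from branch cancellation and list R\'enyi entropies among many admissible examples. We derive the additive cost without cancellation and show that, under noise invariance, mixtures of those examples are the only possibilities. \citet{Mononen} obtains either a Shannon cost or power probability weighting by relaxing independence. Related entropic terms appear in \citet{Luce} and \citet{Romm}. These models retain a form of separability across branches, which we do not assume. \citet{Principi} measures complexity by distance from certainty. For the discrete metric his index is an increasing transformation of $H_\infty$.

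It is known that an additive function of probability vectors that is monotone under \emph{majorization} is a mixture of the entropies of \citet{Renyi}. This was conjectured by \citet{Fritz17}. It follows from \citet{MPST21} and \citet{GT}, or from \citet{Jensen}; see the exposition in \citet{RHT}. Majorization already compares nearby trees and allows rounding. Splitting is a much weaker requirement, and it is the one that event-splitting experiments test. Under it the conclusion is false without a boundedness condition, and the known results do not apply.

\citet{MPST24} show that FOSD-monotone statistics that are additive over independent risks are mixtures of CARA certainty equivalents. We follow their strategy of passing from a comparison of large sums to an integral representation. The large-deviation step is due to \citet{AN} in one dimension and to \citet{Fritz20} in general, and we include a short proof of the case we need. The exact simulation of dice by a few biased coins goes back to \citet{Feldman}. Our new steps are the exact conversion in Lemmas~\ref{lem:coins} and~\ref{lem:exact} and the derivation of an additive cost from ordinal axioms in Appendix~\ref{app:main}.

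\section{Setting}\label{sec:setting}

Prizes lie in a nonempty open interval $X\subseteq\R$, and $\succsim$ is a relation on the set $\Delta(X)$ of simple lotteries. We write $\delta_x$ for a sure prize and $P+\eta$ for $P$ with every prize raised by $\eta$. For $R\in\Delta(\R)$, $P*\eps R$ is the distribution of $x+\eps y$ when $x$ and $y$ are drawn independently from $P$ and $R$. It belongs to $\Delta(X)$ for small $\eps$.

A \emph{tree} is a finite unordered list of positive numbers that sum to one. The tree of $P$ lists the probabilities of its distinct prizes, and we denote the trees of $P,Q,R$ by $p,q,r$. A \emph{coin} is a tree $(\beta,1-\beta)$. It is \emph{moderate} if $1/4\le\beta\le3/4$. The product $p\otimes r$ has entries $p_ir_j$. A tree $q$ \emph{refines} $p$ if merging branches of $q$ gives $p$.

A \emph{perturbation function} is a real function $c$ of trees that vanishes on the one-branch tree. We write $c(P)=c(p)$. It is \emph{linearly continuous} if $\beta\mapsto c(\beta P+(1-\beta)Q)$ is continuous on $[0,1]$ for all $P,Q$. The R\'enyi entropy of order $\alpha\in[-\infty,\infty]$ is the perturbation function
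\[
H_\alpha(p)=\frac1{1-\alpha}\log\sum_ip_i^\alpha,
\]
defined by continuity at $\alpha=1$ and $\alpha=\pm\infty$. Thus $H_0$ is the logarithm of support size, $H_1$ is Shannon entropy, $H_\infty=-\log\max_ip_i$, and $H_{-\infty}=-\log\min_ip_i$. All measures below are nonnegative Borel measures unless called signed.

\begin{definition}
A function $W:\Delta(X)\to\R$ is \emph{regular} if it is strictly increasing with respect to FOSD, and $W(P_n)\to W(P)$ whenever $P_n\to P$ weakly with all prizes in a compact subset of $X$.
\end{definition}

A regular functional has no event-splitting effect. Expected utility with a continuous, strictly increasing $u$ is regular.

\section{Entropic Costs of Complexity}\label{sec:main}

The first four axioms are those of \citet{DM}.

\begin{axiom}[Weak Order]
$\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[Within-Tree Prize Continuity]
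Let $P_n\to P$ weakly, where all $P_n$ have the tree of $P$. If $P_n\succsim Q$ for all $n$, then $P\succsim Q$. The same holds with $\precsim$ in place of $\succsim$.
\end{axiom}

\begin{axiom}[Mixture Continuity]
For all $P,Q,R$, the set of $\beta\in[0,1]$ with $\beta P+(1-\beta)Q\succsim R$ is closed. The same holds with $\precsim$.
\end{axiom}

\begin{axiom}[Within-Tree Strict FOSD]
Among lotteries with a common tree, strict first-order stochastic dominance implies strict preference.
\end{axiom}

The next axiom is the event-splitting effect. A tiny improvement on part of a branch does not compensate for the extra branch it creates.

\begin{axiom}[Splitting Aversion]
If $0<\beta<P(x)$, then $P\succ P+\beta(\delta_{x+\eps}-\delta_x)$ for all sufficiently small $\eps>0$.
\end{axiom}

The last axiom excludes the reversal described in the introduction.

\begin{axiom}[Noise Invariance]
If $P\succ Q$ and $R\in\Delta(\R)$, then $P*\eps R\succsim Q*\eps R$ for all sufficiently small $\eps>0$.
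\end{axiom}

Every preference with a regular representation satisfies noise invariance, so the axiom places no restriction on conventional risk attitudes. It allows noise to lower the value of both lotteries by a discrete amount. It asks only that their order be kept.

\begin{theorem}[Entropic Cost Representation]\label{thm:main}
$\succsim$ satisfies Axioms 1--6 iff it is represented by
\[
V(P)=W(P)-\int_{(0,\infty]}H_\alpha(P)\,d\nu(\alpha),
\]
where $W$ is regular and $\nu$ is a finite measure with $\nu((0,\infty))>0$.

The cost determines $\nu$. If $W'-c'$ also represents $\succsim$, with $W'$ regular and $c'$ a linearly continuous perturbation function, then $W'=aW+b$ and $c'=a\int H_\alpha\,d\nu$ for some $a>0$ and $b\in\R$.
\end{theorem}

The separation comes from the following observation. Adding vanishing noise with tree $r$ moves each indifference class to a lower one, and these moves commute. There is therefore a utility scale on which noise $r$ subtracts a constant $c(r)$. Now add noise with the tree of $Q$ to $P$, and noise with the tree of $P$ to $Q$. The results share a tree, so dominance applies to them. Hence $V+c$ respects dominance across all trees.

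Perturbed expected utility is the special case in which $W$ is expected utility. By Proposition~2 of \citet{DM} and the uniqueness above, this is the case singled out by their branch cancellation and restricted common downscaling axioms.

\begin{corollary}[Perturbed EU]\label{cor:peu}
Let $\sum_xP(x)u(x)-c(P)$ represent $\succsim$, where $u$ is continuous and strictly increasing and $c$ is a linearly continuous perturbation function. Then Axioms 5 and 6 hold iff $c=\int H_\alpha\,d\nu$ with $\nu$ as in Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Additive Costs}

The form of the cost comes from the next result.

\begin{theorem}[Additive Costs Are R\'enyi Mixtures]\label{thm:entropy}
A real function $c$ of trees satisfies
\begin{enumerate}
\item $c(p\otimes q)=c(p)+c(q)$,
\item $c(q)\ge c(p)$ whenever $q$ refines $p$, and
\item $c$ is bounded above on moderate coins,
\end{enumerate}
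iff $c=\int H_\alpha\,d\nu$ for a finite measure $\nu$ on $[-\infty,\infty]$. This measure is unique. It is carried by $[0,\infty]$ iff $c$ is bounded on all coins.
\end{theorem}

In particular, continuity on each open simplex is a conclusion. When $c$ is bounded on all coins, so is monotonicity under majorization.

\begin{remark}
Condition 3 cannot be dropped. Extend the $2$-adic absolute value from $\mathbb Q$ to a non-Archimedean absolute value $|\cdot|_2$ on $\R$, and put $c(p)=\log\max_i|p_i|_2$. Conditions 1 and 2 follow from multiplicativity and the ultrametric inequality. But $c(\frac12,\frac12)=\log2$ while $c(\frac13,\frac13,\frac13)=0$, which no R\'enyi mixture allows.
\end{remark}

\subsection{Support Size Costs}

Mixture continuity excludes the order $\alpha=0$. It returns when the cost may jump as a prize enters the support.

\begin{proposition}[Discontinuous Costs]\label{prop:disc}
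Let $W-c$ represent $\succsim$, where $W$ is regular and $\{W(\delta_x):x\in X\}=\R$. Let the perturbation function $c$ be weakly increasing under refinement and bounded on coins. Then Axiom 6 holds iff $c=\int H_\alpha\,d\nu$ for a finite measure $\nu$ on $[0,\infty]$. If $c$ depends only on support size, this means $c(P)=\gamma\log|\supp P|$ with $\gamma\ge0$.
\end{proposition}

\section{Surprisal Representation}\label{sec:surprisal}

Within-tree dominance is what separates prizes from complexity in Theorem~\ref{thm:main}. We now remove it, and take $X=\R$. We keep only a part of dominance that agrees with complexity aversion: moving probability down to a new prize is bad.

\begin{axfour}[One-Sided Dominance]
If $0<\beta\le P(x)$, $y<x$, and $y\notin\supp P$, then $P\succ P+\beta(\delta_y-\delta_x)$.
\end{axfour}

We replace continuity in probabilities by a bound, and we require invariance to independent risks of any size, provided that no branches merge.

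\begin{axthree}[Boundedness]
If $P$ and $Q$ have the same support, there are $x,y$ such that $\delta_x\succsim\beta P+(1-\beta)Q\succsim\delta_y$ for all $\beta\in[0,1]$.
\end{axthree}

\begin{axsix}[Background Independence]
If $P*R$ has tree $p\otimes r$ and $Q*R$ has tree $q\otimes r$, then $P\succsim Q\iff P*R\succsim Q*R$.
\end{axsix}

For $(\theta,t)$ in $S=[0,1]\times[-\infty,\infty]$, define
\begin{equation}\label{eq:K}
K_{\theta,t}(P)=\frac1t\log\sum_{x\in\supp P}P(x)\exp\Bigl(t\bigl[\theta x+(1-\theta)\log P(x)\bigr]\Bigr).
\end{equation}
At $t=0,\infty,-\infty$ this is read as the mean, maximum, and minimum of the bracket. Thus $K_{\theta,t}$ is a CARA certainty equivalent of the prize net of a tax on its surprisal. At $\theta=1$ there is no tax. At $\theta=0$ only the tax remains, and $K_{0,t}=-H_{1+t}$.

\begin{theorem}[Surprisal Representation]\label{thm:surprisal}
$\succsim$ satisfies Axioms 1, 2, 3$'$, 4$'$, and 6$'$ iff it is represented by
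\[
V(P)=\int_SK_{\theta,t}(P)\,d\mu(\theta,t),
\]
where $\mu$ is a finite measure with $\int\theta\,d\mu=1$ and $\mu(\theta>0,\ |t|<\infty)>0$. The value $V(P)$ is the certainty equivalent of $P$. The restriction of $\mu$ to $\{t\ne0\}$ is unique, as are its mass and the integral of $\theta$ on $\{t=0\}$.
\end{theorem}

A point mass with $0<\theta<1$ and $t=0$ gives expected value minus a Shannon cost. A point mass with $0<\theta<1$ and finite $t\neq0$ gives CARA utility with the power weights $P(x)^{1+t(1-\theta)}$. So the two forms in \citet{Mononen} arise here as one surprisal tax under different risk attitudes. The next result shows what each form of dominance removes.

\begin{corollary}[Separation]\label{cor:sep}
In Theorem~\ref{thm:surprisal}, Axiom 4 holds iff $\mu(0<\theta<1,\ t\ne0)=0$. In that case $V$ is a mixture of CARA certainty equivalents minus a mixture of R\'enyi entropies. The preference respects FOSD across all lotteries iff $\mu(\theta<1)=0$.
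\end{corollary}

The last case is the representation of \citet{MPST24}.

\section{Preference for Simplicity}\label{sec:shape}

For perturbed expected utility, \citet{DM} give behavioral conditions under which the cost is concave, additively separable, or a function of support size. Each property now restricts the orders that $\nu$ can charge.

\begin{proposition}[Shape of the Cost]\label{prop:shape}
Let $c=\int H_\alpha\,d\nu$, where $\nu$ is a measure on $[0,\infty]$ with finite mass $\gamma$.
\begin{enumerate}
\item $c$ is concave on $\Delta(X)$ iff $\nu((1,\infty])=0$. In that case $\gamma H_1\le c\le\gamma H_0$.
\item $c(p)=\sum_i\psi(p_i)-\psi(1)$ for some function $\psi$ iff $c=\gamma H_1$.
\item $c$ depends only on support size iff $c=\gamma H_0$.
\end{enumerate}
\end{proposition}

Shannon entropy and log support size are therefore the two extremes among concave, noise-invariant costs. Parts 2 and 3 correspond to classical results on functional equations \citep{CM,Erdos}.

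\section{Examples and Applications}\label{sec:apps}

Every cost in Theorem~\ref{thm:main} and Proposition~\ref{prop:disc} equals $\gamma\log n$ on the uniform tree with $n$ branches. Hence quadratic costs, norm entropies, square-root entropy, linear support size costs, and a fixed cost of uncertainty all violate noise invariance. This makes the axiom easy to test.

\subsection{Event Splitting}

\citet{BS} compare $.4\delta_{30}+.6\delta_{20}$ with $.4\delta_{30}+.3\delta_{20-\eps}+.3\delta_{20+\eps}$. As $\eps\to0$, the loss in value tends to
\[
\int\bigl[H_\alpha(.4,.3,.3)-H_\alpha(.4,.6)\bigr]\,d\nu(\alpha).
\]
Since $H_1\le H_\alpha\le H_0$ for $\alpha\in[0,1]$, the bracket lies between $0.39$ and $0.43$ for these orders. For a concave cost, this one comparison thus determines $\gamma$ to about ten percent, whatever the shape of $\nu$. As an illustration, take utility to be linear and treat the observed decline of \$0.47 at $\eps=0.5$ as the limit. A lottery with ten equally likely prizes must then carry a complexity cost between \$2.50 and \$2.80.

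\subsection{Insurance of Rare Losses}

Suppose that $W$ is expected utility with differentiable $u$, and that a fixed loss occurs with probability $\beta$. Full insurance at any fixed proportional loading costs $O(\beta)$ in utility. If the cost is concave and $\gamma>0$, it saves at least $\gamma\beta\log(1/\beta)$ in complexity. Every such decision maker therefore prefers full insurance to none against a sufficiently rare loss, however large the loading. The quadratic cost has no such implication, since it saves only $O(\beta)$.

\section{Conclusion}\label{sec:end}

For a splitting-averse decision maker, robustness to small noise both separates the cost of complexity from the valuation of prizes and determines its form. The cost is a mixture of R\'enyi entropies, whichever conventional theory governs the prizes. When dominance fails even within a tree, independence of background risk still forces complexity to act through surprisal. In both cases the choice of a complexity measure reduces to the estimation of a mixing measure that behavior identifies.

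\appendix
\numberwithin{equation}{section}
\begin{center}\Large\bfseries Appendix\end{center}

A \emph{gamble} is a finite unordered list of branches $A=(p_i,x_i)_{i\in I}$, also written $(p,x)$, where $p$ is a tree and the prizes need not be distinct. Lotteries are the gambles with distinct prizes. We identify a tree with the gamble whose prizes are all zero. For $B=(q,y)$, the product $A\otimes B$ has branches $(p_iq_j,x_i+y_j)$, and $A^n$ is the $n$-fold product. Write $B\unlhd A$ if the branches of $B$ can be partitioned into groups indexed by $I$, so that group $i$ has total probability $p_i$ and prizes at most $x_i$.

Define $K_{\theta,t}(A)$ as in \eqref{eq:K}, summing over branches. It is continuous in $t$, and Lipschitz in $\theta$ uniformly in $t$. So it defines a function $K(A)\in C(S)$. Clearly $K(A\otimes B)=K(A)+K(B)$.

\section{Proof of Theorem~\ref{thm:entropy}}\label{app:core}

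We prove a statement that also covers prizes.

\begin{theorem}\label{thm:core}
A real function $F$ on gambles with real prizes satisfies
\begin{enumerate}
\item[(a)] $F(A\otimes B)=F(A)+F(B)$,
\item[(b)] $F(B)\le F(A)$ whenever $B\unlhd A$, and
\item[(c)] $F$ is bounded below on moderate coins,
\end{enumerate}
iff $F=\int_SK_{\theta,t}\,d\mu$ for a finite measure $\mu$. The function $F$ determines $\int\theta\,d\mu$, $\int(1-\theta)\,d\mu$, and the restriction of $\mu$ to $\{t\ne0\}$.
\end{theorem}

The first lemma produces many exact probabilities from few coins. Fix $z\in\R^k$. Let $\mathcal Z_N$ be the set of values $g(z)$, where $g$ is an integer polynomial of degree at most $N$ whose coefficients have absolute values summing to at most $2^N$.

\begin{lemma}\label{lem:coins}
For all large $N$, there is a product $r_N$ of $O(\log N)$ moderate coins that refines every tree with all probabilities in $\mathcal Z_N\cap[1/N,1]$.
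\end{lemma}

\begin{proof}
Write $z_l=d_l+2^{-N^2}y_l$, with $d_l\in2^{-N^2}\Z$ and $|y_l|\le1/2$. Let $D=1+\max_l|z_l|$. Expanding $s=g(z)\in\mathcal Z_N$ in $y$ gives $s=\sum_jb_jy^j$, a sum over at most $(N+1)^k$ multi-indices of degree at most $N$. Each $b_j$ lies in $2^{-N^3}\Z$. For $j\neq0$ and large $N$,
\[
|b_j|\le2^N\,N(D+1)^N\,2^{-N^2}\le2^{-N}.
\]
Put $T=N^3(N+1)^k$ and $L=\lceil\log_2(2TN^2)\rceil$, so that $L<N$ for large $N$. Write $b_0=a+b$ with $a\in2^{-L}\Z$ and $0\le b<2^{-L}$. Each of the numbers $2^Lb$ and $2^L|b_j|$, $j\ne0$, is a sum of distinct powers $2^{-i}$ with $1\le i\le N^3$. Setting $y_0=1/2$, we obtain
\begin{equation}\label{eq:expand}
s=a+2^{-L}\sum\pm\,y_0^{i_0}y_1^{i_1}\cdots y_k^{i_k},
\end{equation}
with at most $T$ terms and all exponents at most $N^3$.

Take independent random signs $\sigma_{l,h}\in\{-1,1\}$ with means $y_l^{2^h}$, for $0\le l\le k$ and $0\le h\le\log_2N^3$. These are $O(\log N)$ moderate coins, and they do not depend on $s$. By writing the exponents in binary, we see that each monomial in \eqref{eq:expand} is the mean of a product of these signs. Replace each monomial by that product. The result is a function $\hat s$ of the signs with
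\[
\hat s\in2^{-L}\Z,\qquad\E\hat s=s,\qquad|\hat s-s|\le2T2^{-L}\le N^{-2}.
\]

Let $(s_1,\dots,s_m)$ be a tree as in the statement, so $m\le N$. Construct $\hat s_1,\dots,\hat s_{m-1}$ in this way and put $\hat s_m=1-\sum_{i<m}\hat s_i$. Then $|\hat s_i-s_i|\le1/N$ for all $i$, so $(\hat s_i)$ is a probability vector with entries in $2^{-L}\Z$. Given the signs, $L$ further fair coins can select index $i$ with probability exactly $\hat s_i$. The overall probability of $i$ is then $s_i$. Let $r_N$ be the product of the signs and these fair coins.
\end{proof}

The second lemma is a case of the theorem of \citet{Fritz20}. For a random vector $Y$, let $\Lambda_Y(w)=\log\E e^{w\cdot Y}$, and let $\bar Y_n$ be the average of $n$ independent copies.

\begin{lemma}\label{lem:couple}
Let $Y,Z$ be finitely supported random vectors in $\R^2$. Suppose that $\Lambda_Y(w)\le\Lambda_Z(w)$ and $\Lambda_Y(-w)\ge\Lambda_Z(-w)$ for all $w\ge0$. For every $\eps>0$ and all large $n$, there is a coupling with $\bar Y_n\le\bar Z_n+\eps\mathbf1$.
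\end{lemma}

\begin{proof}
By the theorem of \citet{Strassen}, such a coupling exists iff
\begin{equation}\label{eq:upper}
\Pr(\bar Y_n\in U)\le\Pr(\bar Z_n+\eps\mathbf1\in U)
\end{equation}
for every upper set $U$. Fix $\eta>0$. We first show that, for large $n$, \eqref{eq:upper} holds for all upper sets whose left side equals $e^{-n\rho}$ with $\eta\le\rho<\infty$. All $o(1)$ terms are uniform in $U$.

Let $q,p$ be the laws of $Y,Z$, and let $\bar\sigma$ denote the mean of a distribution $\sigma$. There are polynomially many empirical distributions $\sigma$ of $n$ draws from $q$. Each has probability $e^{-nD(\sigma\|q)}$ up to a polynomial factor, where $D$ is relative entropy \citep[Chapter 11]{CT}. So some $\sigma$ has $\bar\sigma\in U$ and $D(\sigma\|q)\le\rho+o(1)$. For $w\ge0$, the Gibbs variational formula gives
\[
w\cdot\bar\sigma-D(\sigma\|q)\le\Lambda_Y(w)\le\Lambda_Z(w)=\max_\tau\,[w\cdot\bar\tau-D(\tau\|p)],
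\]
where $\tau$ ranges over distributions on $\supp p$.

It follows that $(\bar\sigma,D(\sigma\|q))$ lies in the closed convex set
\[
\{(v,d):v\le\bar\tau\text{ and }d\ge D(\tau\|p)\text{ for some }\tau\}.
\]
Otherwise some $(w,-\lambda)$ with $w\ge0$ and $\lambda\ge0$ separates it strictly from this set. The divergences are bounded, so we may take $\lambda>0$ and then $\lambda=1$, which contradicts the preceding inequality.

Take a corresponding $\tau$ and replace it by $(1-\delta)\tau+\delta p$. Here $\delta>0$ depends only on $\eps$ and $Z$, and is so small that each coordinate of the mean moves by at most $\eps/2$. By convexity the new divergence is at most $(1-\delta)\rho+o(1)$. Rounding to an empirical distribution changes the mean and the divergence by $o(1)$. The right side of \eqref{eq:upper} is thus at least $\exp(-n[(1-\delta)\rho+o(1)])$. This exceeds $e^{-n\rho}$ for large $n$, because $\delta\rho\ge\delta\eta$.

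Apply the same argument to $(-Z,-Y)$ and the upper set $\{v:\eps\mathbf1-v\notin U\}$. It shows that \eqref{eq:upper} also holds when $\Pr(\bar Z_n+\eps\mathbf1\notin U)\le e^{-n\eta}$.

One of the two cases always applies. Differentiating at $w=0$ gives $\E Y\le\E Z$. Let $v^*=\E Y+(\eps/2)\mathbf1$. If $v^*\notin U$, then $\bar Y_n\in U$ requires a coordinate of $\bar Y_n$ to exceed its mean by $\eps/2$. If $v^*\in U$, then $\bar Z_n+\eps\mathbf1\notin U$ requires a coordinate of $\bar Z_n$ to fall below its mean by $\eps/2$. By Hoeffding's inequality, both probabilities are at most $e^{-n\eta}$ for some $\eta>0$ and all large $n$.
\end{proof}

A coupling divides branches freely, whereas $\unlhd$ only merges them. The third lemma closes this gap.

\begin{lemma}\label{lem:exact}
Suppose that $K(B)\le K(A)$ on $S$, and let $d$ be the difference between the largest and smallest prizes of $A$. For every $\eps>0$ and all large $n$, there is a product $r$ of at most $4\eps n$ moderate coins with
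\[
B^n\otimes r\ \unlhd\ A^n+(\eps n+d).
\]
\end{lemma}

\begin{proof}
Let $A=(p_i,x_i)_{i\in I}$. Index the branches of $A^n$ by $\omega\in I^n$, with probabilities $p_\omega$ and prizes $x_\omega$. Let $Z$ equal $(x_i,\log p_i)$ with probability $p_i$, and define $Y$ likewise from $B$. Since $\Lambda_Z(t\theta,t(1-\theta))=tK_{\theta,t}(A)$, Lemma~\ref{lem:couple} applies.

Let $h=\lceil3\eps n\rceil$ and $B'=B^n\otimes(\frac12,\frac12)^h$, with branches $(q_j,y_j)$. Draw branches conditionally on the coupled averages. As $2^{-h}\le e^{-2\eps n}$, this gives a coupling $\pi$ of the branches of $B'$ and $A^n$ such that
\begin{equation}\label{eq:support}
\pi(j,\omega)>0\quad\Longrightarrow\quad y_j\le x_\omega+\eps n\ \text{ and }\ q_j\le e^{-\eps n}p_\omega.
\end{equation}

\smallskip\noindent\emph{Step 1: Rounding.}
Classify the branches of $B'$ by how often each branch of $B$ occurs in them. There are at most $M=(n+1)^{|B|}$ classes, where $|B|$ is the number of branches of $B$. The branches in class $\kappa$ share a prize and a probability $a_\kappa$. The numbers $\pi(\kappa,\omega)/a_\kappa$ sum over $\omega$ to the size of the class. Round each to its floor or ceiling while keeping this sum, and assign that many branches of the class to $\omega$.

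Every branch of $B'$ is now assigned to one $\omega$, and its prize is at most $x_\omega+\eps n$. Write the mass assigned to $\omega$ as $p_\omega(1+\xi(\omega))$. By \eqref{eq:support},
\[
|\xi(\omega)|\le Me^{-\eps n},\qquad\sum_\omega p_\omega\xi(\omega)=0.
\]
For large $n$, some class contributes at least $p_\omega/(2M)$ to $\omega$. Set aside the largest possible power-of-two number of the branches it contributes. Call them the \emph{reservoir} of $\omega$. Its mass $\rho_\omega$ satisfies $p_\omega/(4M)\le\rho_\omega\le2p_\omega$.

\smallskip\noindent\emph{Step 2: Correcting the errors.}
Let $\xi_l(\omega)$ be the conditional mean of $\xi$ given $\omega_1,\dots,\omega_l$, under the probabilities $p_\omega$. Then $\xi_0=0$ and $\xi_n=\xi$. Let $\zeta$ be the power of $1/2$ with $1/(32Mn)<\zeta\le1/(16Mn)$. For large $n$, $|\xi_l|\le\zeta/2$ for all $l$.

Let $\omega^{l,i}$ be $\omega$ with coordinate $l$ set to $i$. For each $1\le l\le n$ and $i\in I$, move the mass
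\[
p_\omega\,p_i\,\bigl(\zeta+\xi_l(\omega)\bigr)
\]
from the reservoir of $\omega$ to $\omega^{l,i}$. The total taken is at most $2n\zeta p_\omega\le\rho_\omega/2$, and the rest stays at $\omega$. In coordinate $l$, the outflow from $\omega$ is $p_\omega(\zeta+\xi_l(\omega))$. The inflow is
\[
\sum_ip_{\omega^{l,i}}\,p_{\omega_l}\bigl(\zeta+\xi_l(\omega^{l,i})\bigr)
=p_\omega\sum_ip_i\bigl(\zeta+\xi_l(\omega^{l,i})\bigr)
=p_\omega\bigl(\zeta+\xi_{l-1}(\omega)\bigr).
\]
The net outflow telescopes to $p_\omega\xi(\omega)$, so $\omega$ ends with mass exactly $p_\omega$. Mass moves only between indices whose prizes differ by at most $d$. All mass now at $\omega$ therefore has prize at most $x_\omega+\eps n+d$.

\smallskip\noindent\emph{Step 3: Implementing the correction.}
Step 2 divides each reservoir into $n|I|+1$ pieces. Each piece is a fraction at least $\zeta\min_ip_i/4$ of the reservoir, a bound whose reciprocal is polynomial in $n$.

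Let $z$ list $1/2$, the probabilities of $A$ and $B$, and their reciprocals. Each of $p_\omega$, $1/p_\omega$, $a_\kappa$, and $\zeta$ is a monomial in $z$ of degree $O(n)$. The number $1/\rho_\omega$ is $2^h$ times such a monomial, because the reservoir consists of a power-of-two number of equal branches. Both $B'$ and $A^n$ have $2^{O(n)}$ branches. So $\xi(\omega)$, $\xi_l(\omega)$, and hence all the fractions are integer polynomials in $z$ of degree $O(n)$, with absolute coefficients summing to $2^{O(n)}$. These bounds are uniform in $\omega$.

Thus for $N=n^C$, with $C$ a large fixed integer, every fraction lies in $\mathcal Z_N\cap[1/N,1]$. By Lemma~\ref{lem:coins}, the single tree $r_N$ refines the division of every reservoir. In $B'\otimes r_N$, send the sub-branches of each reservoir branch to their destinations according to the outcome of $r_N$. Keep all other sub-branches at their assigned $\omega$. This is the required partition. It uses $h+O(\log n)\le4\eps n$ coins.
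\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Passing from a branch of $B$ to its group in $A$ weakly raises both prize and probability. So each $K_{\theta,t}$ satisfies (b). Conditions (a) and (c) are immediate for $\int K_{\theta,t}\,d\mu$.

\smallskip\noindent\emph{Existence.}
Assume (a)--(c). Then $s\mapsto F(\delta_s)$ is additive and monotone, so $F(\delta_s)=\lambda s$. Let $-b\le0$ be a lower bound for $F$ on moderate coins. If $K(B)\le K(A)$, Lemma~\ref{lem:exact} gives
\[
nF(B)-4\eps nb\le nF(A)+\lambda(\eps n+d).
\]
Dividing by $n$ and letting $n\to\infty$ and then $\eps\to0$ gives $F(B)\le F(A)$.

Hence $\mathcal L(K(A)-K(B))=F(A)-F(B)$ is well defined, additive, and positive on the group of such differences. It extends positively to their rational span. This span contains the constant $\log2=K(\delta_{\log2})-K(\frac12,\frac12)$. Positivity gives $|\mathcal Lf|\le\|f\|_\infty\,\mathcal L(\log2)/\log2$. So $\mathcal L$ extends to a linear functional on a closed subspace of $C(S)$ that contains $1$, with norm $\mathcal L(1)$. A Hahn--Banach extension to $C(S)$ has norm equal to its value at $1$, and is therefore positive. The Riesz representation theorem yields $\mu$.

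\smallskip\noindent\emph{Uniqueness.}
We have $F(\delta_1)=\int\theta\,d\mu$ and $F(\frac12,\frac12)=-\log2\int(1-\theta)\,d\mu$. Let the signed measure $\sigma$ be the difference of two representing measures, and write $w=t(\theta,1-\theta)$. Consider the functions
\[
f(w)=\max\{0,\ell_1(w),\dots,\ell_k(w)\},\qquad\ell_i(w)=w\cdot(x_i,-d_i)-b_i,\quad b_i>0.
\]
Choose $D>0$ with $D+d_i>b_i$ for all $i$. For large $n$, let $A_n$ have $\lceil e^{n(D+d_i-b_i)}\rceil$ branches with probability $e^{-n(D+d_i)}$ and prize $nx_i$, for each $i$. Divide the remaining probability, which tends to one, equally among $\lceil e^{nD}\rceil$ branches with prize zero. The functions $K(A_n)/n$ are uniformly bounded, and pointwise on $S$,
\[
K_{\theta,t}(A_n)/n\ \longrightarrow\ -(1-\theta)D+f(w)/t.
\]
Here $f(w)/t$ vanishes near $t=0$ and is extended continuously to $t=\pm\infty$. Dominated convergence gives $\int f(w)/t\,d\sigma=0$.

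The functions $f$ are closed under sums, positive multiples, and maxima. So the differences of the functions $f(w)/|t|$ form a vector lattice in $C_0(S\setminus\{t=0\})$. To each point of $S\setminus\{t=0\}$ associate the segment $[0,w]$, or the corresponding ray if $|t|=\infty$. Each point has some $f(w)/|t|$ that is positive at it. For two distinct points, one of the associated sets is not contained in the other. An affine function is then negative on the second set and positive somewhere on the first. This gives an $f(w)/|t|$ that vanishes at exactly one of the two points. The lattice thus interpolates arbitrary values at any two points, and it is dense by the lattice form of the Stone--Weierstrass theorem. It is annihilated by $\operatorname{sign}(t)\,\sigma$, so $\sigma$ vanishes on $\{t\ne0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Conditions 1--3 are (a)--(c) for $F(p,x)=-c(p)$. Since $F(\delta_1)=0$, the measure $\mu$ is carried by $\{\theta=0\}$, where $K_{0,t}=-H_{1+t}$. This gives the equivalence. Uniqueness follows because both the total mass and the restriction to $\{t\ne0\}$ are determined. Finally, $0\le H_\alpha\le\log2$ on coins when $\alpha\ge0$. When $\alpha<0$, $H_\alpha(\beta,1-\beta)\to\infty$ as $\beta\to0$. Fatou's lemma gives the last claim.
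\end{proof}

\section{Proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:peu}, and Proposition~\ref{prop:disc}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that Axioms 1--6 hold. All shifts below are small enough to keep prizes in $X$.

\smallskip\noindent\emph{Step 1: A continuous utility.}
Call a lottery rational if its prizes and probabilities are rational. If $P\succ Q$, Axioms 2 and 4 give $P\succ P-\eta\succ Q$ for small $\eta>0$. Perturb the prizes of $P-\eta$ to be rational, using Axiom 2. Then make its probabilities rational one at a time by small transfers to the last branch, using Axiom 3. This gives a rational lottery strictly between $P$ and $Q$.

By Axiom 4 there is no best or worst lottery. So the indifference classes of rational lotteries form a countable dense order without endpoints, which we identify with $\mathbb Q$ by Cantor's theorem. Let $m(P)$ be the supremum of the classes below $P$. Then $m$ represents $\succsim$. By Axioms 2 and 3, it is continuous in prizes on each tree and continuous along mixtures. Its range is an interval containing $\mathbb Q$, hence equal to $\R$.

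\smallskip\noindent\emph{Step 2: Extension to gambles.}
For a gamble with prizes in $X$, set
\[
m(p,x)=\inf\{m(p,y):(p,y)\in\Delta(X),\ y_i>x_i\text{ for all }i\}.
\]
By Axioms 2 and 4, this is finite and agrees with $m$ on lotteries. It has four properties.
\begin{enumerate}
\item[(i)] If $A$ and $B$ share a tree and the distribution of $A$ weakly dominates that of $B$, then $m(A)\ge m(B)$.
\item[(ii)] $m(A+\eta)>m(A)$ for $\eta>0$.
\item[(iii)] If $x^k\ge x$ and $x^k\to x$, then $m(p,x^k)\to m(p,x)$.
\item[(iv)] Splitting a branch of $A$ into two with the same prize weakly lowers $m$, and strictly so if $A$ is a lottery.
\end{enumerate}
For (i), any lottery in the infimum for $A$ dominates $A+\eta$ for some $\eta>0$. It therefore strictly dominates some lottery in the infimum for $B$, and Axiom 4 applies. For (ii), place two lotteries between $A$ and $A+\eta$, one strictly above the other in every prize. Property (iii) follows from (i) and the definition. For lotteries, (iv) follows from (i) and Axiom 5. It extends to gambles by (iii).

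\smallskip\noindent\emph{Step 3: Noise acts on utility levels.}
Let $R$ have tree $r$ and positive prizes. For small $\eps>0$, $P*\eps R$ has tree $p\otimes r$, and its prizes decrease to those of $P\otimes r$ as $\eps\to0$. By (iii) and Axiom 6,
\[
m(P)>m(Q)\quad\Longrightarrow\quad m(P\otimes r)\ge m(Q\otimes r).
\]
Applying this to $P-\eta$ and using (ii) makes the conclusion strict. Applying it to $P+\eta$ and using (iii) shows that $m(P)\ge m(Q)$ implies $m(P\otimes r)\ge m(Q\otimes r)$. So there is a strictly increasing $g_r:\R\to\R$ with $m(P\otimes r)=g_r(m(P))$.

Since $m(P+\eta)\downarrow m(P)$ as $\eta\downarrow0$, (iii) shows that $g_r$ is right-continuous. Approximating gambles from above now gives $m(A\otimes r)=g_r(m(A))$ for all gambles $A$. Hence $g_{r\otimes r'}=g_r\circ g_{r'}$, and these maps commute. If $r$ has at least two branches, (iv) gives $g_r(s)<s$ for all $s$. The iterates of $g_r$ then tend to $-\infty$, since a finite limit would be a fixed point by right-continuity.

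Let $h_k=g_{(1/k,\,1-1/k)}$ for $k\ge2$. For small $\eta>0$, (i) gives
\[
h_k(m(P))\ \ge\ m\Bigl(\tfrac1k(P-2\eta)+(1-\tfrac1k)(P-\eta)\Bigr).
\]
The right side tends to $m(P-\eta)$ as $k\to\infty$. Letting $\eta\to0$ shows that $h_k(s)\to s$ for every $s$. By monotonicity, $h_k^n(s)\to s$ for each fixed $n$ as well.

\smallskip\noindent\emph{Step 4: A scale on which noise is a translation.}
We adapt the counting argument of extensive measurement \citep{Krantz}. For $s\ge s'$, let $N_k(s,s')$ be the largest $n\ge0$ with $h_k^n(s)\ge s'$. It increases with the interval $[s',s]$, and it tends to infinity with $k$ when $s>s'$. For $s\ge s'\ge s''$,
\begin{equation}\label{eq:count}
0\le N_k(s,s'')-N_k(s,s')-N_k(s',s'')\le1.
\end{equation}
Also $N_k(g_r(s),g_r(s'))=N_k(s,s')$, because $g_r$ is strictly increasing and commutes with $h_k$.

Any two nondegenerate intervals $[s',s]$ and $[v',v]$ have comparable counts. Choose $h=h_j$ with $h^2(s)\ge s'$, and let $T_i=h^i(\max\{s,v\})$. All the steps $[T_{i+1},T_i]$ have the same count $N_k$. If $i$ is the first index with $T_i\le s$, then $T_i\ge h(s)$, so that step lies in $[s',s]$. Some finite number $C$ of steps cover $[v',v]$. By \eqref{eq:count},
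\[
N_k(v,v')\le C\bigl(N_k(s,s')+1\bigr)\quad\text{for all }k.
\]

So for $s>s'$, the ratio $N_k(s,s')/N_k(1,0)$ has a limit in $(0,\infty)$ along a fixed free ultrafilter. By \eqref{eq:count}, this limit equals $\phi(s)-\phi(s')$ for a strictly increasing $\phi:\R\to\R$. Invariance of the counts gives numbers $c(r)$ with
\[
\phi(g_r(s))=\phi(s)-c(r)\quad\text{for all }s.
\]
It follows that $c(r\otimes r')=c(r)+c(r')$.

Let $c_k=c(1/k,1-1/k)$. Then $0\le N_k(1,0)\,c_k\le\phi(1)-\phi(0)$, so $c_k\to0$. This makes $\phi$ continuous. On the left of $s$, we have $h_k(s)<s$ and $\phi(h_k(s))=\phi(s)-c_k$. On the right, right-continuity of $h_k$ gives $s'>s$ with $h_k(s')<s$, so $\phi(s')<\phi(s)+c_k$.

\smallskip\noindent\emph{Step 5: The cost.}
Put $V=\phi\circ m$, so that $V(A\otimes r)=V(A)-c(r)$. By (iv), $c$ weakly increases under refinement. For fixed prizes $y<y'<x$, (i) gives
\[
c(\beta,1-\beta)\le V(\delta_x)-V\bigl(\beta\delta_y+(1-\beta)\delta_{y'}\bigr).
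\]
The right side is continuous on $[0,1]$ and hence bounded. Theorem~\ref{thm:entropy} yields $c=\int_{[0,\infty]}H_\alpha\,d\nu$ for a unique $\nu$. Since $\nu(\{0\})\log2\le c_k\to0$, there is no mass at zero. For $\alpha>0$, $H_\alpha$ is continuous on each closed simplex and bounded there by the logarithm of the number of branches. So $c$ is linearly continuous by dominated convergence.

\smallskip\noindent\emph{Step 6: The functional $W$.}
Put $W(P)=V(P)+c(P)$. It is continuous along mixtures and in prizes on each tree. If $P$ weakly dominates $Q$, apply (i) to $P\otimes q$ and $Q\otimes p$. This gives $V(P)-c(q)\ge V(Q)-c(p)$, that is, $W(P)\ge W(Q)$.

Suppose that the dominance is strict. Let $P_\lambda$ be the lottery whose quantile function is the average of those of $P$ and $Q$, with weight $\lambda$ on $P$. Then $P_{2/3}$ and $P_{1/3}$ share a tree, and the first strictly dominates the second. By Axiom 4, $W(P)\ge W(P_{2/3})>W(P_{1/3})\ge W(Q)$.

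Next let $P_n\to P$ weakly with all prizes in $[a,b]\subset X$. Fix small $\beta,\eta>0$. The distribution functions satisfy $F_{P_n}(s)\le F_P(s+\eta)+o(1)$ uniformly in $s$. Since $F_P$ takes finitely many values, $P_n$ eventually dominates $(1-\beta)(P-\eta)+\beta\delta_{a-\eta}$. Letting $\beta\to0$ and then $\eta\to0$ gives $\liminf W(P_n)\ge W(P)$. The opposite bound is symmetric, so $W$ is regular.

If $\nu((0,\infty))=0$, then splitting one branch of $(\frac12,\frac12)$ leaves $c$ unchanged. Strict monotonicity of $W$ would then contradict Axiom 5. This completes the representation.

\smallskip\noindent\emph{Uniqueness.}
The range $J$ of $V$ is an interval that is unbounded below. Let $V'=W'-c'$ be as in the statement. Then $V'=\psi\circ V$ with $\psi$ strictly increasing on $J$. The range of $V'$ is also an interval, so $\psi$ is continuous. Letting $\eps\to0$ in $V'(P*\eps R)=\psi(V(P*\eps R))$ gives
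\[
\psi(V(P))-\psi\bigl(V(P)-c(r)\bigr)=c'(p\otimes r)-c'(p).
\]
Shifting $P$ moves $V(P)$ over a neighborhood and leaves the right side fixed. So $v\mapsto\psi(v)-\psi(v-c(r))$ is locally constant, hence constant on $J$. The cost $c$ is linearly continuous and unbounded, so it takes every value in $[0,\infty)$. Therefore $\psi(v)=av+b$ with $a>0$. Taking $P$ degenerate gives $c'=ac$, and then $W'=aW+b$.

\smallskip\noindent\emph{Necessity.}
Axioms 1 and 4 are immediate. Axiom 2 holds because weak convergence on a fixed tree implies convergence of the prizes. Axiom 3 follows from regularity of $W$ and linear continuity of the cost. Splitting a branch strictly raises $H_\alpha$ for $0<\alpha<\infty$ and weakly raises $H_\infty$. With continuity of $W$, this gives Axiom 5. Finally, $V(P*\eps R)\to V(P)-c(r)$ for every $P$, which gives Axiom 6.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peu}]
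Such a preference satisfies Axioms 1--4, and expected utility is regular. Apply Theorem~\ref{thm:main} and its uniqueness statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
Assume Axiom 6. Given $P$, choose $x$ with $W(\delta_x)=W(P)-c(p)$. Then $\delta_{x+\eta}\succ P\succ\delta_{x-\eta}$. Adding the noise $\eps R$ and letting $\eps\to0$ gives
\[
W(\delta_{x+\eta})-c(r)\ \ge\ W(P)-c(p\otimes r)\ \ge\ W(\delta_{x-\eta})-c(r).
\]
Letting $\eta\to0$ yields $c(p\otimes r)=c(p)+c(r)$, and Theorem~\ref{thm:entropy} applies. The converse is proved as for Theorem~\ref{thm:main}. For the last claim, every $H_\alpha$ equals $\log n$ on the uniform tree with $n$ branches.
\end{proof}

\section{Proofs of Theorem~\ref{thm:surprisal} and Corollary~\ref{cor:sep}}

\begin{proof}[Proof of Theorem~\ref{thm:surprisal}]
Assume the axioms. By Axioms 2 and 3$'$ and connectedness of $\R$, each $P$ has a certainty equivalent $F(P)$. By Axiom 4$'$ it is unique, and $F$ represents $\succsim$. If $P*R$ has tree $p\otimes r$, two uses of Axiom 6$'$ give
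\[
P*R\sim R+F(P)\sim\delta_{F(R)+F(P)}.
\]
In particular, $F(P+\eta)=F(P)+\eta$.

Let $(p,x)$ and $(p,y)$ be lotteries with $y_i<x_i$ for all $i$. Lower the prizes from $x$ to $y$ one at a time, in increasing order of $y_i$. No two prizes ever coincide, so Axiom 4$'$ gives $F(p,y)<F(p,x)$. Together with the shift property, this makes $F(p,\cdot)$ $1$-Lipschitz in the maximum norm. It thus extends to a continuous, weakly increasing function of all prize vectors.

This extension satisfies the hypotheses of Theorem~\ref{thm:core}. Condition (a) holds when all sums of prizes are distinct, and hence always by continuity. Letting $y\uparrow x$ in Axiom 4$'$ shows that splitting a branch weakly lowers $F$. With monotonicity in prizes, this gives (b). Condition (c) follows from the Lipschitz bound and Axiom 3$'$, applied to $\frac14\delta_0+\frac34\delta_1$ and $\frac34\delta_0+\frac14\delta_1$.

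Theorem~\ref{thm:core} now gives $\mu$ and the uniqueness claims, with $\int\theta\,d\mu=F(\delta_1)=1$. If $\mu(\theta>0,\ |t|<\infty)=0$, the uniform lotteries on $\{0,2,3\}$ and $\{0,1,3\}$ would be indifferent. This contradicts Axiom 4$'$.

Conversely, the representation is additive, is Lipschitz in prizes, and has $V(\delta_x)=x$. It is bounded on lotteries with a fixed support and probabilities bounded away from zero. These facts give Axioms 1, 2, 3$'$, and 6$'$. The change in Axiom 4$'$ weakly lowers the bracket in \eqref{eq:K} in every state, and strictly lowers it with probability at least $\beta$ when $\theta>0$. So it weakly lowers every $K_{\theta,t}$, and strictly lowers those with $\theta>0$ and $t$ finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Suppose that $\mu(0<\theta<1,\ t\ne0)=0$. Since $K_{\theta,0}=\theta K_{1,0}-(1-\theta)H_1$, the value $V$ has the stated form. Its CARA part gives positive weight to finite $t$, so Axiom 4 holds.

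Conversely, assume Axiom 4. The argument for property (i) in Appendix~\ref{app:main} applies to $F$. Define $F_0(p,x)=F(p)$ and $F_1=F-F_0$. If the distribution of $A=(p,x)$ dominates that of $B=(q,y)$, then $F(A\otimes q)\ge F(B\otimes p)$, so $F_1(A)\ge F_1(B)$. Hence both $F_0$ and $F_1$ satisfy (a)--(c). As $F_0(\delta_1)=0$, the measure of $F_0$ is carried by $\{\theta=0\}$. As $F_1(\frac12,\frac12)=0$, the measure of $F_1$ is carried by $\{\theta=1\}$. The sum of these measures represents $F$, and uniqueness on $\{t\neq0\}$ gives the claim.

Finally, FOSD gives $\delta_\eps\succsim\frac12\delta_0+\frac12\delta_\eps\succsim\delta_0$ for all $\eps>0$. Then $F(\frac12,\frac12)=0$, so $\mu(\theta<1)=0$. The converse holds because each $K_{1,t}$ respects FOSD.
\end{proof}

\section{Proof of Proposition~\ref{prop:shape}}

\begin{proof}
Let $U_n$ be uniform on $n$ prizes other than $x$, so that $c(U_n)=\gamma\log n$. For $0<\beta<1$, let $P_n^\beta=\beta\delta_x+(1-\beta)U_n$. The ratio $H_\alpha(P_n^\beta)/\log n$ is uniformly bounded for $n\ge2$. It tends to $1$ if $\alpha<1$, to $1-\beta$ if $\alpha=1$, and to $0$ if $\alpha>1$. Hence
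\begin{equation}\label{eq:limit}
c(P_n^\beta)/\log n\ \longrightarrow\ \nu([0,1))+(1-\beta)\,\nu(\{1\}).
\end{equation}

If $c$ is concave, then $c(P_n^{1/4})\ge\frac12c(P_n^{1/2})+\frac12c(U_n)$. By \eqref{eq:limit}, this reduces to $\nu((1,\infty])\le0$. Conversely, $H_\alpha$ is concave for $0\le\alpha\le1$. The bounds hold because $H_\alpha$ is weakly decreasing in $\alpha$. This proves part 1.

If $c(p)=\sum_i\psi(p_i)-\psi(1)$, then $n\psi(1/n)=\gamma\log n+\psi(1)$. For $\beta=1-1/k$, it follows that $c(P_n^\beta)=(\gamma/k)\log n+O(1)$. By \eqref{eq:limit}, $\nu([0,1))+\nu(\{1\})/k=\gamma/k$ for every $k\ge2$. So $\nu(\{1\})=\gamma$, and $c=\gamma H_1$. Conversely, take $\psi(s)=-\gamma s\log s$. This proves part 2.

Part 3 follows from $c(U_n)=\gamma\log n$.
\end{proof}

\end{document}
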